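\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
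\newcommand{\var}{\operatorname{var}}
\allowdisplaybreaks

\begin{document}

\title{Optimal adaptive confidence bands for diffusions observed at low frequency: Unknown drift and unknown volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar diffusion on the real line with unknown drift and unknown volatility function is observed with a fixed sampling distance. We construct confidence bands for both coefficients. They keep their level for every sample size and, under self-similarity, adapt to both regularities with no loss in the rate. Matching lower bounds identify the minimax uniform rates for every pair of regularities, with three regimes for each coefficient. For constant volatility the result removes from the bands of S\"ohl and Trabs both the diverging factor in the width and the need to know the volatility. Without self-similarity not even adaptive estimation of the drift is possible. The proofs rest on a stability estimate which needs no eigenfunctions and no growth conditions on the coefficients.
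\end{abstract}

\section*{Introduction}

Many time series in finance, biology and physics are modelled as samples from a solution of
\[
 \d X_t=b(X_t)\,\d t+\sigma(X_t)\,\d W_t,\qquad t\ge0,
\]
where $W$ is a Brownian motion. We observe $X_0,X_\Delta,\dots,X_{n\Delta}$ for a fixed $\Delta>0$ and ask for uniform confidence bands for the drift $b$ and the squared volatility $a:=\sigma^2$. At such a low frequency the quadratic variation is not available. Both functions have to be recovered from the transition law, and the uncertainty about one of them affects the other.

The identification of the coefficients from this sampling scheme goes back to \citet{HS} and \citet{HST}. For diffusions reflected in a compact interval, \citet{GHR} estimated an eigenpair of the transition operator and found the minimax $L^2$-rates when $\sigma$ has exactly one derivative more than $b$. In their Section~3.3 they point out that their method couples the two regularities, and they leave the real line open. The reflected model was studied further by \citet{CT} for random sampling times and adaptive estimation, by \citet{Ch} across observation frequencies, and by \citet{NS} from the Bayesian side. Multi-dimensional reflected diffusions are treated by \citet{Ni}. For continuous observations, adaptive drift estimation in the uniform norm is due to \citet{AS}.

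By a result of \citet{Low}, honest confidence bands cannot adapt over H\"older balls. \citet{GN} showed that they can adapt over self-similar functions, see also \citet{HN}. In density estimation and in the white noise model, \citet{Bull} and \citet{CCK} attained the optimal width without undersmoothing, and \citet{Arm} proved that the constant in the self-similarity condition has to be specified. For diffusions at low frequency, the work closest to ours is by \citet{ST}. They assume $\sigma=1$ and a self-similar drift of regularity $s\ge1$, and they construct an adaptive band of width $u_n(\log n/n)^{s/(2s+3)}$ with a factor $u_n\to\infty$. Its coverage is asymptotic, honesty is sketched, and an unknown volatility is left outside the scope of their article. A bootstrap band for the invariant density was obtained by \citet{CC}. We know of no low-frequency confidence band for either coefficient when the volatility function is unknown.

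We solve this problem on the real line and for all pairs of regularities. Let $b$ have regularity $s>0$, let $a$ have regularity $r>0$, and put $\tau:=\max(r,s+1)$. Our bands are honest for every $n$. Without knowledge of $s$ and $r$ their widths are of the orders $(\log n/n)^{\gamma_b}$ and $(\log n/n)^{\gamma_a}$, where
\begin{equation}\label{eq:gamma}
 \gamma_b(s,r):=\min\Big(\frac{s}{2s+3},\frac{\tau-1}{2\tau+3}\Big),\qquad
 \gamma_a(s,r):=\min\Big(\frac{r}{2r+1},\frac{\tau}{2\tau+3}\Big).\tag{$*$}
\end{equation}
We prove that these rates are optimal, including the logarithm. The exponents of \cite{GHR} appear on the line $r=s+1$. The exponent of \cite{ST} is attained as soon as $r\ge1+5s/3$, now without $u_n$. We also find a phenomenon which is absent in density estimation: if self-similarity is dropped, no estimator of the drift adapts to $(s,r)$, and the loss is polynomial.

The bands are obtained by inverting a multi-scale test, as in the work of \citet{Du} and \citet{DKM} on regression. Coverage is then automatic, and the whole difficulty is to show that two diffusions which pass the test have close coefficients. The spectral method is not available for this purpose, since in our model the generator may have no eigenvalue except zero. We start instead from the observation of \citet{HS} that the generator commutes with the transition operator. We express it as the symmetry of the dual semigroup of \citet{Si} and make it quantitative. This determines the generator up to a constant time change. A comparison argument, which needs no information on the tails, then determines the constant.

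The bands are defined by an optimisation over the model, and we do not provide an efficient algorithm for it. They depend on the constants which define the model, and their widths are optimal up to constant factors only.

The paper proceeds as follows. The confidence sets are constructed in Section~\ref{sec:sets} and the stability estimate is stated in Section~\ref{sec:stab}. Section~\ref{sec:adapt} contains the results on adaptation and the lower bounds. The longer proofs are given in the last two sections.

\section{Confidence sets from pairs of consecutive observations}\label{sec:sets}

\subsection{Preliminaries on scalar diffusions}

After rescaling time and space we may take $\Delta=1$ and construct the bands on $I:=[0,1]$. We fix a compact interval $D$ which contains $I$ in its interior, and we write $\|f\|:=\sup_I|f|$. For a pair $\tht=(a,b)$ set
\[
 S(x):=C_\tht\exp\Big(\int_0^x\frac{2b}{a}\Big),\qquad \mu:=\frac{2S}{a}.
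\]
Thus $1/S$ is a scale density, and
\begin{equation}\label{eq:ident}
 2S=a\mu,\qquad S'=b\mu .
\end{equation}

\begin{assumption}\label{ass:model}
The functions $a>0$ and $b$ are Borel measurable, and $a$, $1/a$, $b$ are locally bounded. For a constant $\Lambda>1$:
\begin{enumerate}
\item[(i)] $C_\tht$ can be, and is, chosen such that $\mu$ is a probability density, and $\int_0^\infty1/S=\int_{-\infty}^01/S=\infty$;
\item[(ii)] $\Lambda^{-1}\le a\le\Lambda$ and $|b|\le\Lambda$ on $D$, and $\mu(D)\ge\Lambda^{-1}$;
\item[(iii)] the transition operator satisfies $\|P_1g\|_{L^2(\mu)}\le(1-\Lambda^{-1})\|g\|_{L^2(\mu)}$ whenever $\int g\mu=0$.
\end{enumerate}
The set of all such pairs is denoted by $\Theta$.
\end{assumption}

We recall some standard facts, see \cite[Sect.~5.5]{KS} and \cite{FOT}. Under (i) the equation has a weak solution which is unique in law, recurrent and reversible with respect to $\mu$. Its semigroup $(P_t)$ on $L^2(\mu)$ has the generator $Lf=(Sf')'/\mu$ and the Dirichlet form $\int S(f')^2$. The domain of the form consists of the locally absolutely continuous $f\in L^2(\mu)$ of finite energy, and those with compact support are a core.

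The law of the process is denoted by $\PP_\tht$. Throughout, either $X_0\sim\mu$ or $X_0$ is a given point of $D$. We write $A\lesssim B$ or $A=\mathcal O(B)$ if $|A|\le CB$ with $C$ depending only on $D$, $\Lambda$ and the constants $R,K,\beta,s_0,d_1,d_2$ introduced below, and $A\sim B$ if $A\lesssim B\lesssim A$. By (ii), on $D$ we have $S\sim\mu\sim1$ and $|S'|\lesssim1$. The spectral theorem bounds $P_1g$, its energy and $LP_1g$ in terms of $\|g\|_{L^2(\mu)}$. Hence Sobolev's inequality on $D$ gives
\begin{equation}\label{eq:smooth}
 \sup_D|P_1g|+\sup_D|(P_1g)'|\lesssim\|g\|_{L^2(\mu)} .
\end{equation}
Every diffusion considered in \cite{ST} satisfies Assumption~\ref{ass:model} for some $\Lambda$; condition (iii) is verified in Section~2.1 of that paper. Another example is $a=1$, $b(x)=-\operatorname{sign}(x)$, for which zero is the only eigenvalue of $L$.

\subsection{A multi-scale deviation bound}

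Let $\Pi_\tht$ be the stationary law of $(X_0,X_1)$ and set
\[
 \Pi_n:=\frac1n\sum_{k=0}^{n-1}\delta_{(X_k,X_{k+1})},\qquad \eps_n:=\sqrt{\frac{\log n}{n}},\qquad h_n:=\frac1{\log n}.
\]
For probability measures $\Pi,\tilde\Pi$ on $\R^2$ we define the distance
\[
 d_n(\Pi,\tilde\Pi):=\sup_{x,y}\big|(\Pi-\tilde\Pi)\big((-\infty,x]\times(-\infty,y]\big)\big|
 +\sup_{J,y}\frac{\big|(\Pi-\tilde\Pi)\big(J\times(-\infty,y]\big)\big|}{\sqrt{|J|}+\eps_n},
\]
where $J$ runs through the subintervals of $I$ and $|J|$ is the length of $J$.

\begin{proposition}\label{prop:conc}
There is $C_0\lesssim1$ such that $\PP_\tht\big(d_n(\Pi_n,\Pi_\tht)>C_0\eps_n\big)\le1/n$ for all $\tht\in\Theta$ and $n\ge3$.
\end{proposition}

The proof is given in Section~\ref{sec:proofconc}.

\subsection{The construction of confidence bands}

Let $\alpha\in(0,1)$ and let $c_n(\tht)$ be the $(1-\alpha)$-quantile of $d_n(\Pi_n,\Pi_\tht)$ under $\PP_\tht$. For a model $\Theta_n\subseteq\Theta$ define
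\[
 \mathcal C_n:=\big\{\tht\in\Theta_n:\ d_n(\Pi_n,\Pi_\tht)\le c_n(\tht)\big\}.
\]
The bands are the envelopes of this set:
\begin{equation}\label{eq:bands}
 \mathcal C_n^b(x):=\Big[\inf_{(a,b)\in\mathcal C_n}b(x),\sup_{(a,b)\in\mathcal C_n}b(x)\Big],\qquad
 \mathcal C_n^a(x):=\Big[\inf_{(a,b)\in\mathcal C_n}a(x),\sup_{(a,b)\in\mathcal C_n}a(x)\Big],\qquad x\in I.
\end{equation}
Their widths $|\mathcal C_n^b|_\infty$ and $|\mathcal C_n^a|_\infty$ are the suprema over $x\in I$ of the lengths, and are zero if $\mathcal C_n$ is empty. When we say that the bands have a property with probability at least $p$, we mean that they have it on a measurable event of such probability. By the definition of $c_n$,
\begin{equation}\label{eq:cover}
 \inf_{\tht\in\Theta_n}\PP_\tht\big(b(x)\in\mathcal C_n^b(x)\text{ and }a(x)\in\mathcal C_n^a(x)\text{ for all }x\in I\big)\ge1-\alpha .
\end{equation}
So the bands are jointly honest for every sample size and every choice of $\Theta_n$. It remains to bound their widths.

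\section{Stability of the coefficients}\label{sec:stab}

We measure regularity by local polynomial approximation. Fix an integer $R\ge2$, which will be the maximal regularity, and put for a bounded function $f$
\[
 E_f(h):=\sup_{J\subseteq I,\,|J|\le h}\ \min_{\deg p<R}\ \sup_J|f-p| ,\qquad 0<h\le1 .
\]
This quantity is non-decreasing in $h$, a seminorm in $f$, and at most $\|f\|$. For $s$-H\"older functions with $s\le R$ it is of order at most $h^s$.

Let $\tht=(a,b)$ and $\tilde\tht=(\tilde a,\tilde b)$ be two parameters. All objects belonging to $\tilde\tht$ carry a tilde. We abbreviate
\[
 \omega_b:=E_b+E_{\tilde b},\qquad\omega_a:=E_a+E_{\tilde a},\qquad
 \Omega_a(H):=\sum_{k\ge0}\frac{\omega_a(2^{-k}H)}{2^{-k}H}\in[0,\infty].
\]

\begin{theorem}\label{thm:stab}
There is $\eps_0>0$, depending only on $D$ and $\Lambda$, with the following property. Let $\tht,\tilde\tht\in\Theta$ and $0<\eps\le\eps_0$. Suppose that for all $x,y\in\R$ and all intervals $J\subseteq I$
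\begin{equation}\label{eq:close}
 \big|(\Pi_\tht-\Pi_{\tilde\tht})\big((-\infty,x]\times(-\infty,y]\big)\big|\le\eps,\qquad
 \big|(\Pi_\tht-\Pi_{\tilde\tht})\big(J\times(-\infty,y]\big)\big|\le\eps\sqrt{|J|}.
\end{equation}
Then for all $0<h,H\le1/\log(1/\eps)$
\begin{align}
 \|b-\tilde b\|&\lesssim\omega_b(h)+\eps h^{-5/2},\label{eq:st1}\\
 \|a-\tilde a\|&\lesssim\omega_a(h)+\eps h^{-3/2},\label{eq:st2}\\
 \|b-\tilde b\|&\lesssim\omega_b(h)+\eps h^{-3/2}+\Omega_a(H)+\eps H^{-5/2},\label{eq:st3}\\
 \|a-\tilde a\|&\lesssim\omega_a(h)+\eps h^{-1/2}+H\omega_b(H)+\eps H^{-3/2}.\label{eq:st4}
\end{align}
\end{theorem}

The proof occupies Section~\ref{sec:proofstab}. The exponents can be understood from \eqref{eq:ident}. The data determine $\mu$ directly and $S$ after one differentiation, so $a$ costs one derivative and $b$ costs two. This is the content of \eqref{eq:st1} and \eqref{eq:st2}, and neither bound uses any regularity of the other coefficient. If the other coefficient is smooth, it can be recovered at a coarser scale $H$. The fine structure then comes from $\mu$ alone, which saves one derivative and gives \eqref{eq:st3} and \eqref{eq:st4}.

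\begin{corollary}\label{cor:event}
There is $n_0$, depending only on $D$ and $\Lambda$, such that for $n\ge n_0$, $\alpha\ge1/n$ and $\tht\in\Theta$ the following holds with $\PP_\tht$-probability at least $1-1/n$. Every $\tilde\tht\in\mathcal C_n$ satisfies \eqref{eq:st1}--\eqref{eq:st4} with $\eps=\eps_n$ for all $h,H\le h_n$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:conc} gives $c_n(\tilde\tht)\le C_0\eps_n$ for all $\tilde\tht\in\Theta$. On the event $\{d_n(\Pi_n,\Pi_\tht)\le C_0\eps_n\}$ every $\tilde\tht\in\mathcal C_n$ therefore satisfies $d_n(\Pi_\tht,\Pi_{\tilde\tht})\le2C_0\eps_n$. If $|J|\le\eps_n^2$, both measures give $J\times\R$ a mass $\lesssim|J|\le\eps_n\sqrt{|J|}$. Hence \eqref{eq:close} holds with a constant multiple of $\eps_n$, and Theorem~\ref{thm:stab} applies.
\end{proof}

\section{Adaptive confidence bands for drift and volatility}\label{sec:adapt}

\subsection{An oracle inequality}

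The bounds in Theorem~\ref{thm:stab} involve the regularity of the competitor $\tilde\tht$. The following condition allows us to remove it. It is a uniform-norm version of the polished tail conditions of \citet{SVZ} and \citet{RS}.

\begin{definition}
Fix $K\ge1$ and let $\beta>0$. A function $f$ is \emph{$\beta$-polished} if
\[
 E_f(h)\le K(h/H)^\beta E_f(H)\qquad\text{for all }0<h\le H\le h_n .
\]
\end{definition}

The condition does not prescribe a regularity. It holds for all polynomials of degree less than $R$, in particular for constants, and for self-similar functions of any index $s\ge\beta$ if $K$ is large enough.

\begin{theorem}\label{thm:oracle}
Let $\beta>0$, $n\ge n_0$, $\alpha\ge1/n$ and $\tht=(a,b)\in\Theta_n$. With $\PP_\tht$-probability at least $1-1/n$ the following bounds hold for all $h,H\le h_n$.
\begin{enumerate}
\item[(i)] If all drifts in $\Theta_n$ are $\beta$-polished, then $|\mathcal C_n^b|_\infty\lesssim E_b(h)+\eps_nh^{-5/2}$.
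\item[(ii)] If all squared volatilities in $\Theta_n$ are $\beta$-polished, then $|\mathcal C_n^a|_\infty\lesssim E_a(h)+\eps_nh^{-3/2}$.
\item[(iii)] If all drifts are $\beta$-polished and all squared volatilities are $(1+\beta)$-polished, then
\[|\mathcal C_n^b|_\infty\lesssim E_b(h)+\eps_nh^{-3/2}+H^{-1}E_a(H)+\eps_nH^{-5/2}.\]
\item[(iv)] If all drifts and all squared volatilities are $\beta$-polished, then
\[|\mathcal C_n^a|_\infty\lesssim E_a(h)+\eps_nh^{-1/2}+HE_b(H)+\eps_nH^{-3/2}.\]
\end{enumerate}
\end{theorem}

Note that in (i) the volatility may be any measurable function allowed by Assumption~\ref{ass:model}.

\begin{proof}
We work on the event of Corollary~\ref{cor:event} and take $\tilde\tht\in\mathcal C_n$. It suffices to bound $\|b-\tilde b\|$ and $\|a-\tilde a\|$. We shall use the polishedness of $\tht$ and $\tilde\tht$ only.

Each of \eqref{eq:st1}--\eqref{eq:st4} has the form
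\[
 \|f-\tilde f\|\le C\big(E_f(h)+E_{\tilde f}(h)+\eps_nh^{-\gamma}+Z\big),\qquad h\le h_n,
\]
where $Z$ does not depend on $h$. If $\tilde f$ is $\beta$-polished, then $E_{\tilde f}(\lambda h)\le K\lambda^\beta(E_f(h)+\|f-\tilde f\|)$ for $\lambda\in(0,1)$. Choose $\lambda$ with $CK\lambda^\beta\le1/2$ and apply the inequality at $\lambda h$. This yields
\begin{equation}\label{eq:absorb}
 \|f-\tilde f\|\lesssim E_f(h)+\eps_nh^{-\gamma}+Z ,
\end{equation}
which proves (i) and (ii). Since $E_{\tilde f}\le E_f+\|f-\tilde f\|$, it also gives
\[
 \omega_b(H)\lesssim E_b(H)+\eps_nH^{-5/2}\qquad\text{and}\qquad\omega_a(H)\lesssim E_a(H)+\eps_nH^{-3/2}
\]
under the respective hypotheses. If $a$ and $\tilde a$ are $(1+\beta)$-polished, then $\Omega_a(H)\lesssim\omega_a(H)/H$. We insert these bounds into the terms $Z$ of \eqref{eq:st3} and \eqref{eq:st4}. Then \eqref{eq:absorb} gives (iii) and (iv).
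\end{proof}

\subsection{Rates under self-similarity}

Fix $0<d_1<d_2$ and an arbitrarily small $s_0\in(0,1)$. For $s\in[s_0,R]$ and $r\in[s_0,R]\cup\{\infty\}$ let
\[
 \mathcal H(s,r):=\big\{\tht\in\Theta:\ E_b(h)\le d_2h^s\text{ and }E_a(h)\le d_2h^r\text{ for all }h\le h_n\big\}.
\]
We read $h^\infty=0$, so that $r=\infty$ means that $a$ is a polynomial of degree less than $R$ on $I$, for instance a constant. Accordingly $\gamma_b(s,\infty):=s/(2s+3)$.

\begin{assumption}\label{ass:selfsim}
The parameter belongs to $\mathcal S(s,r)$ for some $s\in[s_0,R]$ and $r\in[s_0,R]\cup\{\infty\}$, where
\[
 \mathcal S(s,r):=\big\{\tht\in\mathcal H(s,r):\ E_b(h)\ge d_1h^s\text{ and }E_a(h)\ge d_1h^r\text{ for all }h\le h_n\big\}.
\]
\end{assumption}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and let $\Theta_n$ be the union of all classes $\mathcal S(s,r)$ in Assumption~\ref{ass:selfsim}. The bands \eqref{eq:bands} have coverage at least $1-\alpha$ over $\Theta_n$ for every $n$. Moreover, there are $C$ and $n_1$ such that for all $n\ge n_1$, all $(s,r)$ and all $\tht\in\mathcal S(s,r)$, with $\PP_\tht$-probability at least $1-1/n$,
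\[
 |\mathcal C_n^b|_\infty\le C\Big(\frac{\log n}{n}\Big)^{\gamma_b(s,r)}\qquad\text{and, if }r<\infty,\qquad
 |\mathcal C_n^a|_\infty\le C\Big(\frac{\log n}{n}\Big)^{\gamma_a(s,r)} .
\]
For a given pair $(s,r)$, the bands built from $\Theta_n=\mathcal H(s,r)$ have the same properties on all of $\mathcal H(s,r)$.
\end{theorem}

\begin{proof}
Coverage is \eqref{eq:cover}. All coefficients in $\Theta_n$ are $s_0$-polished with $K=d_2/d_1$. So parts (i), (ii) and (iv) of Theorem~\ref{thm:oracle} apply. For $q\in[s_0,R]$ and $\gamma\in\{\frac12,\frac32,\frac52\}$ the terms $h^q$ and $\eps_nh^{-\gamma}$ are equal at $h=\eps_n^{1/(q+\gamma)}$, and this value is below $h_n$ for large $n$. Part (i) thus gives the exponent $s/(2s+5)$, which is $\gamma_b$ for $r\le s+1$. Part (ii) gives $r/(2r+3)$, which is $\gamma_a$ for $r\ge s+1$. Part (iv) gives the minimum of $r/(2r+1)$ and $(s+1)/(2s+5)$, which is $\gamma_a$ for $r\le s+1$.

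It remains to treat the drift for $r>s+1$. Let $\tilde\tht\in\mathcal C_n\cap\mathcal S(\tilde s,\tilde r)$. By \eqref{eq:absorb},
\[
 d_1h_n^{\tilde r}\le E_{\tilde a}(h_n)\le E_a(h_n)+\|a-\tilde a\|\lesssim h_n^r+\eps_nh_n^{-3/2}\lesssim h_n^{1+s_0}.
\]
For large $n$ this forces $\tilde r\ge1+s_0/2$. Hence $a$ and $\tilde a$ are both $(1+s_0/2)$-polished, and the proof of part (iii) applies to this pair. It gives the minimum of $s/(2s+3)$ and $(r-1)/(2r+3)$. For $r=\infty$ we take $H=h_n$ and only the first exponent remains.

For $\Theta_n=\mathcal H(s,r)$ we use Corollary~\ref{cor:event} directly with the same choices of $h$ and $H$. Here $\omega_b(h)\lesssim h^s$ and $\omega_a(h)\lesssim h^r$, and $\Omega_a(H)\lesssim H^{r-1}$ if $r>s+1$.
\end{proof}

The exponents \eqref{eq:gamma} can be written as
\[
 \gamma_b=\begin{cases}\frac{s}{2s+5},&r\le s+1,\\[2pt] \frac{r-1}{2r+3},&s+1\le r\le1+\frac53s,\\[2pt] \frac{s}{2s+3},&r\ge1+\frac53s,\end{cases}
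 \qquad\qquad
 \gamma_a=\begin{cases}\frac{r}{2r+1},&r\le\frac{s+1}3,\\[2pt] \frac{s+1}{2s+5},&\frac{s+1}3\le r\le s+1,\\[2pt] \frac{r}{2r+3},&r\ge s+1.\end{cases}
\]
Thus a sufficiently smooth volatility is as good as a known one. If the drift is sufficiently smooth, volatility estimation is not ill-posed at all. The exponent $r/(2r+1)$ was anticipated for a known drift in \cite[Sect.~3.3.7]{GHR}.

The rates on $\mathcal H(s,r)$ are also attained by estimators. One takes the first element of a countable $d_n$-dense subset of $\mathcal H(s,r)$ which satisfies $d_n(\Pi_n,\Pi_\tht)\le(C_0+1)\eps_n$ and argues as in Corollary~\ref{cor:event}.

\begin{remark}\label{rem:ST}
Let us compare with the final theorem in Section~3 of \cite{ST}. There $\sigma=1$, the drift is $s$-H\"older in a neighbourhood of an interval $I_0$, and $\sup_{I_0}|\pi_jb-b|$ is bounded below by a multiple of $2^{-js}$. Here $\pi_j$ is the projection associated with Daubechies wavelets of order $N>s$. Take $R=N$ and let $I$ be a slightly larger interval than $I_0$. The projection is local, bounded and reproduces polynomials of degree less than $N$. Hence $\sup_{I_0}|\pi_jb-b|\le CE_b(C2^{-j})$ for large $j$. So the parameter lies in $\mathcal S(s,\infty)$ for suitable constants and large $n$. Theorem~\ref{thm:main} gives an honest band of width $(\log n/n)^{s/(2s+3)}$, without undersmoothing and without knowing $\sigma$ or that it is constant.

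Our band uses $\Lambda,d_1,d_2$. If these are not specified, let $\Lambda$, $d_2$ and $1/d_1$ tend to infinity slowly enough. The resulting band has asymptotic coverage for every fixed parameter of the above kind, and its width exceeds the optimal one by an arbitrarily slowly diverging factor. This is the form of the conclusion in \cite{ST}.
\end{remark}

\subsection{Lower bounds}

In this subsection the process is stationary, and $\Lambda$ is large enough in terms of $D$, $R$, $d_2$ and the regularities. The rates cannot be improved, even if $(s,r)$ is known and the coefficients are self-similar.

\begin{theorem}\label{thm:lower}
Let $s\in[s_0,R]$ and $r\in[s_0,R]\cup\{\infty\}$. For every $\delta>0$ there is $c>0$ such that for all large $n$ and every estimator $\hat b$
\[
 \sup_{\tht\in\mathcal S(s,r)}\PP_\tht\Big(\|\hat b-b\|\ge c\Big(\frac{\log n}n\Big)^{\gamma_b(s,r)}\Big)\ge1-\delta .
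\]
If $r<\infty$, the same holds for estimators of $a$ with $\gamma_a(s,r)$.
\end{theorem}

We may apply this to the midpoint of a band with coverage $1-\alpha$ over $\mathcal S(s,r)$. It follows that for some $\tht\in\mathcal S(s,r)$ the width is at least of the order in Theorem~\ref{thm:main} with probability at least $1-\alpha-\delta$.

Finally we show that Assumption~\ref{ass:selfsim} cannot simply be dropped. It is needed for the volatility even if only the drift is of interest, and it is needed even for point estimation.

\begin{proposition}\label{prop:nec}
\begin{enumerate}
\item[(i)] Let $r<\infty$ and $\delta>0$. Consider drift bands with coverage $1-\alpha$ over all $\tht\in\mathcal H(s,r)$ such that $E_b(h)\ge d_1h^s$ for $h\le h_n$. There are $c>0$ and $\tht_0\in\mathcal S(s,\infty)$ with $a_0=1$ on $I$ such that, for large $n$, every such band has width at least $cn^{-(\tau-1)/(2\tau+3)}$ with $\PP_{\tht_0}$-probability at least $1-2\alpha-\delta$.
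\item[(ii)] Let $s<s'$ and $r\le s+1<r'$. There is $c>0$ such that for all large $n$ and every estimator $\hat b$
\[
 \sup_{\tht\in\mathcal H(s,r')\cup\mathcal H(s',r)}\PP_\tht\big(\|\hat b-b\|\ge cn^{-s/(2s+5)}\big)\ge\tfrac14 .
\]
\end{enumerate}
\end{proposition}

For $r<1+5s/3$ the width in (i) is polynomially larger than the optimal one on $\mathcal S(s,\infty)$. In (ii) both $\gamma_b(s,r')$ and $\gamma_b(s',r)$ are strictly larger than $s/(2s+5)$. Hence no estimator is rate optimal on both classes. The reason is that a small oscillation of the invariant density can be attributed to either coefficient. Theorem~\ref{thm:lower} and Proposition~\ref{prop:nec} are proved in Section~\ref{sec:prooflower}.

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:proofstab}

We write $\bar\eps:=\eps\log(1/\eps)$. The plan is to compare the two scale measures in a weak norm, first up to a constant factor and then exactly, and afterwards to pass to small scales.

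\subsection{The dual semigroup}\label{sec:dual}

Let $F$ be the distribution function of $\mu$. The process $F(X)$ has the uniform invariant law on $(0,1)$. From now on $P_t$ denotes its semigroup on $L^2=L^2(0,1)$, with scalar product $\langle\cdot,\cdot\rangle$, and $P:=P_1$. Its Dirichlet form and its scale measure are
\[
 \int_0^1A(f')^2\,\d y\qquad\text{and}\qquad\nu(\d y):=\frac{\d y}{A(y)},\qquad\text{where }A:=(S\mu)\circ F^{-1}.
\]
By Assumption~\ref{ass:model}(i), $\nu$ is infinite near $0$ and near $1$.

The operator $\partial f:=Af'$, defined on the domain of the form, is closed from $L^2$ to $L^2(\nu)$, and $P_t=\exp(-t\partial^*\partial)$. Since the compactly supported functions are a core, $\partial^*\phi=-\phi'$ with domain $H^1(0,1)\cap L^2(\nu)$. Functions in this domain vanish at $0$ and $1$, because $\nu$ is infinite there. We define the dual semigroup
\[
 T_t:=\exp(-t\partial\partial^*),\qquad T:=T_1 .
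\]
It is self-adjoint on $L^2(\nu)$ and has the generator $\phi\mapsto A\phi''$. Its form $\int(\phi')^2\d y$ is a Dirichlet form. So $T_t$ preserves positivity and is a contraction on $L^1(\nu)$ and on $L^\infty$. The polar decomposition of $\partial$ gives, on the domains of $\partial$ and $\partial^*$ respectively,
\begin{equation}\label{eq:inter}
 A(P_tf)'=T_t(Af'),\qquad(T_t\phi)'=P_t\phi' .
\end{equation}

Fix a compact interval $I'$ in the interior of $D$ which contains $I$ in its interior, and put $W:=F(I')$. Letting $y\to\infty$ in \eqref{eq:close} gives
\begin{equation}\label{eq:marg}
 \sup_\R|F-\tilde F|\le\eps,\qquad\Big|\int_J(\mu-\tilde\mu)\Big|\le\eps\sqrt{|J|}\quad\text{for }J\subseteq I.
\end{equation}
If $\eps_0$ is small, $W$ therefore contains $F(I)$ and $\tilde F(I)$, and $A\sim\tilde A\sim1$ on a neighbourhood of $W$ of fixed size. We use the norm
\[
 \|\chi\|_W:=\int_W\big(|\chi|+|\chi'|+|\chi''|\big).
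\]
It dominates $\sup_W(|\chi|+|\chi'|)$ and is submultiplicative, both up to constants. Let $\mathcal T$ be the set of compactly supported functions on $(0,1)$ with an absolutely continuous derivative. The total variation of a function is denoted by $\var$.

We need the classical local lower bound for heat kernels, see \citet{Ar} and \citet[Sect.~5]{FS}:
\begin{quote}
(A) Let $\kappa$ be measurable with values in $[1/C,C]$ on a bounded open interval $U$, and let $U'\subseteq U$ be a compact interval. At any time $t>0$ the Dirichlet heat kernel of $\phi\mapsto(\kappa\phi')'$ on $U$ is bounded below on $U'\times U'$ by a positive constant which depends only on $C$, $t$, $|U|$ and the distance of $U'$ from the boundary of $U$.
\end{quote}

\begin{lemma}\label{lem:dual}
Statements (i) and (ii) hold for $T$ and likewise for $\tilde T$.
\begin{enumerate}
\item[(i)] $\|T\phi\|_W\lesssim\|\phi\|_{L^2(\nu)}$.
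\item[(ii)] For $y\in W$ we have $T\phi(y)=\int k_y\phi\,\d\nu$, where $\|k_y\|_W\lesssim1$ and $\inf_Wk_y\gtrsim1$.
\item[(iii)] $|\langle f,(P-\tilde P)g\rangle|\le3\eps\var(f)\var(g)$ for $f,g$ of bounded variation, and $\sup|(T-\tilde T)\phi|\le3\eps\int|\phi''|$ for $\phi\in\mathcal T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t\in\{\frac12,1\}$. The spectral theorem bounds $T_t\phi$ and $A(T_t\phi)''$ in $L^2(\nu)$, and $(T_t\phi)'$ in $L^2$, by a multiple of $\|\phi\|_{L^2(\nu)}$. Since $A\sim1$ on $W$, we get $\|T_t\phi\|_W\lesssim\|\phi\|_{L^2(\nu)}$.

(ii) By this bound, $\phi\mapsto T_{1/2}\phi(y)$ is represented by a function of $L^2(\nu)$-norm $\lesssim1$. Its image under $T_{1/2}$ is $k_y$, whence $\|k_y\|_W\lesssim1$. In the variable $z$ with $\d z=\nu(\d y)$ the generator of $T_t$ is $\phi\mapsto(A^{-1}\phi_z)_z$, and $T_t$ dominates the semigroup killed outside a neighbourhood of $W$. So (A) gives the lower bound.

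(iii) The function $(y,z)\mapsto\langle\one_{(0,y]},P\one_{(0,z]}\rangle$ is the copula of $\Pi_\tht$. Copulas are $1$-Lipschitz in each variable, so by \eqref{eq:close} and \eqref{eq:marg} the two copulas differ by at most $3\eps$. A function of bounded variation is a constant plus a signed mixture of indicators $\one_{(0,y]}$, and the symmetric operator $P-\tilde P$ annihilates constants. This proves the first bound. The second follows from it, since $T\phi(y)=\langle\one_{(0,y]},P\phi'\rangle$ by \eqref{eq:inter}.
\end{proof}

\subsection{Comparison of the scale measures}

With $W=[w_0,w_1]$ define
\[
 \psi(y):=\sin^2\Big(\pi\frac{y-w_0}{w_1-w_0}\Big)\one_W(y),\qquad
 c:=\frac{\int\psi\,T\psi\,\d\tilde\nu}{\int\psi\,T\psi\,\d\nu}\sim1,\qquad\eta:=\tilde\nu-c\nu .
\]
Then $\psi\in\mathcal T$, and $\psi''\ge-C\psi$ with $C\lesssim1$. By Lemma~\ref{lem:dual}, $T\psi\sim1$ on $W$ and $\|1/T\psi\|_W\lesssim1$.

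Since $T$ is symmetric for $\nu$ and $\tilde T$ is symmetric for $\tilde\nu$, we have for $\phi\in\mathcal T$
\[
 \int(\phi\,T\psi-\psi\,T\phi)\,\d\eta=\int\big(\phi\,(T-\tilde T)\psi-\psi\,(T-\tilde T)\phi\big)\,\d\tilde\nu .
\]
Lemma~\ref{lem:dual}(iii) turns this into the basic estimate
\begin{equation}\label{eq:sym}
 \Big|\int(\phi\,T\psi-\psi\,T\phi)\,\d\eta\Big|\lesssim\eps\Big(\int|\phi|\,\d\tilde\nu+\int|\phi''|\,\d y\Big).
\end{equation}

\begin{lemma}\label{lem:local}
If $\|\chi\|_W<\infty$, then $|\int\psi\chi\,\d\eta|\lesssim\eps\|\chi\|_W$.
\end{lemma}

\begin{proof}
Define $\ell(\chi):=\int\chi\psi\,T\psi\,\d\eta$ and the Markov operator $Q\chi:=T(\psi\chi)/T\psi$ on $W$. The choice of $c$ gives $\ell(1)=0$. Applying \eqref{eq:sym} to $\phi=\psi\chi$ gives
\[
 |\ell(\chi)-\ell(Q\chi)|\lesssim\eps\|\chi\|_W ,
\]
and the left-hand side does not change if a constant is added to $\chi$.

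By Lemma~\ref{lem:dual}(i) we have $\|Q\chi\|_W\lesssim\sup_W|\chi|$. Hence $Q\chi$ is within $\mathcal O(\osc_W\chi)$ of a constant in the norm $\|\cdot\|_W$. By Lemma~\ref{lem:dual}(ii), $Q\chi\gtrsim\int\psi\chi\,\d\nu$ on $W$ for $\chi\ge0$. This Doeblin condition yields $\osc_WQ^k\chi\le\varrho^k\osc_W\chi$ with $\varrho<1$ depending only on $D$ and $\Lambda$. In particular $\ell(Q^k\chi)\to0$, and
\[
 |\ell(\chi)|\le\sum_{k\ge0}|\ell(Q^k\chi)-\ell(Q^{k+1}\chi)|\lesssim\eps\|\chi\|_W+\eps\sum_{k\ge1}\varrho^{k-1}\osc_W\chi\lesssim\eps\|\chi\|_W .
\]
Now replace $\chi$ by $\chi/T\psi$.
\end{proof}

The symmetry used so far is unaffected by a constant time change, so it cannot determine $c$. This requires a global argument. We set
\[
 f(y):=\int_0^y\psi\,\d\nu,\qquad\tilde f(y):=\int_0^y\psi\,\d\tilde\nu,\qquad V_t:=T_t\psi,\qquad\tilde V_t:=\tilde T_t\psi .
\]
The functions $f$ and $\tilde f$ are non-decreasing, with Lipschitz constants $\lesssim1$.

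\begin{lemma}\label{lem:global}
We have $|c-1|\lesssim\bar\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: Properties of $V_t$.} By \eqref{eq:inter}, $V_t'=P_t\psi'$ and $AV_t''=T_t(A\psi'')$. The contraction properties give, for $t\in[0,1]$,
\begin{equation}\label{eq:V1}
 0\le V_t\le1,\qquad\int V_t\,\d\nu\lesssim1,\qquad\sup|V_t'|+\int|V_t''|\,\d y\lesssim1 .
\end{equation}
As $V_t$ vanishes at $0$ and $1$, integration by parts shows
\begin{equation}\label{eq:V2}
 \int\frac{(V_t')^2}{V_t+\eps}\,\d y=-\int V_t''\log(1+V_t/\eps)\,\d y\lesssim\log(1/\eps).
\end{equation}
Moreover $\frac{\d}{\d t}V_t=T_t(A\psi'')\ge-CV_t$ with $C\lesssim1$. So $e^{Ct}V_t$ is non-decreasing in $t$. The same statements hold for $\tilde V_t$ and $\tilde\nu$. Together with Lemma~\ref{lem:dual}(iii) we obtain on all of $(0,1)$
\begin{equation}\label{eq:V3}
 \psi\lesssim V_t\lesssim V_1,\qquad\psi\lesssim\tilde V_t\lesssim\tilde V_1\lesssim V_1+\eps,\qquad t\in[0,1].
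\end{equation}

\emph{Step 2: A Duhamel identity.} We have $A(P_tf)'=V_t$ and $\frac{\d}{\d t}P_tf=V_t'$, and likewise with tildes. The functions $P_tf$ and $\tilde P_t\tilde f$ are bounded and monotone. Integration by parts gives
\[
 \frac{\d}{\d t}\langle P_tf,\tilde P_{1-t}\tilde f\rangle=\langle V_t',\tilde P_{1-t}\tilde f\rangle-\langle P_tf,\tilde V_{1-t}'\rangle=\int V_t\tilde V_{1-t}\,\d(\nu-\tilde\nu).
\]
The integral over $t\in[0,1]$ equals $\langle f,(P-\tilde P)\tilde f\rangle=\mathcal O(\eps)$. Since $\nu-\tilde\nu=(1-c)\nu-\eta$,
\[
 (1-c)\int_0^1\!\!\int V_t\tilde V_{1-t}\,\d\nu\,\d t=\int_0^1\!\!\int V_t\tilde V_{1-t}\,\d\eta\,\d t+\mathcal O(\eps).
\]
By \eqref{eq:V3} the double integral on the left is $\gtrsim\int\psi^2\d\nu\gtrsim1$. It remains to show that $\int V_t\tilde V_{1-t}\,\d\eta=\mathcal O(\bar\eps)$ uniformly in $t$.

\emph{Step 3: Reduction to the window $W$.} Let $\chi_0$ be a fixed smooth function with values in $[0,1]$ which vanishes on $[0,1]$ and equals one on $[2,\infty)$. Put
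\[
 g(v):=\frac{\chi_0(v/\eps)}{v},\qquad\phi_t:=V_t\,\tilde V_{1-t}\,g(V_1).
\]
Then $|g^{(j)}(v)|\lesssim v^{-1-j}$ for $j\le2$. The support of $\phi_t$ lies in the compact set $\{V_1\ge\eps\}$, on which $V_t+\tilde V_{1-t}+\eps\lesssim V_1$ by \eqref{eq:V3}. Hence $0\le\phi_t\lesssim\min(V_t,\tilde V_{1-t})$. The product rule and $2|xy|\le x^2+y^2$ give
\[
 |\phi_t''|\lesssim\sum_{V\in\{V_t,\tilde V_{1-t},V_1\}}\Big(|V''|+\frac{(V')^2}{V+\eps}\Big).
\]
By \eqref{eq:V1} and \eqref{eq:V2} we conclude that $\phi_t\in\mathcal T$ and
\[
 \int\phi_t\,\d\tilde\nu\lesssim1,\qquad\|\phi_t\|_{L^2(\nu)}\lesssim1,\qquad\int|\phi_t''|\,\d y\lesssim\log(1/\eps).
\]
The difference $V_t\tilde V_{1-t}-\phi_tV_1$ vanishes outside $\{V_1\le2\eps\}$. By \eqref{eq:V3} it is $\lesssim\eps\min(V_t,\tilde V_{1-t})$, so its integrals with respect to $\nu$ and $\tilde\nu$ are $\mathcal O(\eps)$. Recalling $V_1=T\psi$ and using \eqref{eq:sym}, we obtain
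\[
 \int V_t\tilde V_{1-t}\,\d\eta=\int\phi_t\,T\psi\,\d\eta+\mathcal O(\eps)=\int\psi\,T\phi_t\,\d\eta+\mathcal O(\bar\eps).
\]
Since $\|T\phi_t\|_W\lesssim1$, the last integral is $\mathcal O(\eps)$ by Lemma~\ref{lem:local}.
\end{proof}

\subsection{Passing to small scales}

For a bounded function $g$ on $I$ let
\[
 m_g(h):=\sup_{J\subseteq I,\,|J|=h}\operatorname{dist}\big(0,[\inf\nolimits_Jg,\sup\nolimits_Jg]\big),
\]
where $J$ runs through closed intervals. We use two elementary facts repeatedly.
\begin{enumerate}
\item[(M1)] If each $J$ of length $h$ contains an interval on which an average of $g$ with a positive weight is at most $\delta$ in absolute value, then $m_g(h)\le\delta$.
\item[(M2)] If $g$ is continuous, each $J$ of length $h$ contains an interval $J'=[x_1,x_2]$ with $|J'|\ge h/3$ and $|g(x_2)-g(x_1)|\le2m_g(h/3)$. Indeed, choose $x_1$ and $x_2$ in the outer thirds of $J$.
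\end{enumerate}

\begin{lemma}\label{lem:S}
There is a function $w\sim1$ on $I$ with $\Lip(w)\lesssim1$ such that every interval $J\subseteq I$ of length $h\le1/\log(1/\eps)$ contains an interval $J'$ with $|J'|\ge h/3$ and
\[
 \Big|\int_{J'}w\,(S-\tilde S)\Big|\lesssim\eps h^{-1/2}.
\]
In particular $m_{S-\tilde S}(h)\lesssim\eps h^{-3/2}$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:local} and \ref{lem:global} give $|\int\psi\chi\,\d(\tilde\nu-\nu)|\lesssim\bar\eps\|\chi\|_W$. We take $\chi=k_y$ and use \eqref{eq:inter} and Lemma~\ref{lem:dual}. For $y\in W$ this yields
\[
 A(y)(P\tilde f)'(y)=T(\psi A/\tilde A)(y)=\int k_y\psi\,\d\tilde\nu=T\psi(y)+\mathcal O(\bar\eps)=\tilde V_1(y)+\mathcal O(\bar\eps).
\]
We return to the original state space and set
\[
 u:=(P\tilde f)\circ F,\qquad\tilde u:=(\tilde P\tilde f)\circ\tilde F,\qquad v:=\tilde V_1\circ\tilde F .
\]
On $I$ we have $v\sim1$ and $\tilde S\tilde u'=v$. Since $\tilde V_1$ is Lipschitz, the previous estimate and \eqref{eq:marg} give $Su'=v+\mathcal O(\bar\eps)$. With $w:=v/(S\tilde S)$, which has the stated properties, we get
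\begin{equation}\label{eq:uprime}
 (u-\tilde u)'=-w\,(S-\tilde S)+\mathcal O(\bar\eps)\qquad\text{on }I .
\end{equation}
On the other hand, for every interval $J\subseteq I$,
\begin{align*}
 \int_J(u-\tilde u)\mu&=\int\one_J(x)\tilde f(\tilde F(y))\,(\Pi_\tht-\Pi_{\tilde\tht})(\d x,\d y)\\
 &\quad+\int\one_J(x)\big(\tilde f(F(y))-\tilde f(\tilde F(y))\big)\,\Pi_\tht(\d x,\d y)+\int_J\tilde u\,(\tilde\mu-\mu).
\end{align*}
The functions $\tilde f\circ\tilde F$ and $\tilde u$ are bounded and monotone, and $\tilde f$ is Lipschitz. So each of the three terms is $\mathcal O(\eps\sqrt{|J|})$ by \eqref{eq:close} and \eqref{eq:marg}. By (M1), $m_{u-\tilde u}(h)\lesssim\eps h^{-1/2}$. We apply (M2) to $u-\tilde u$ and integrate \eqref{eq:uprime} over $J'$. Since $\bar\eps h\le\eps$, the first claim follows. The second follows from (M1).
\end{proof}

\begin{lemma}\label{lem:poly}
For bounded $g$ and $h,H\in(0,1]$,
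\[
 \|g\|\lesssim m_g\Big(\frac h{2R}\Big)+E_g(h),\qquad
 \Lip(g)\lesssim\frac{\|g\|}H+\sum_{k\ge0}\frac{E_g(2^{-k}H)}{2^{-k}H},
\]
where the Lipschitz constant is taken on $I$.
\end{lemma}

\begin{proof}
Let $|J|=h$ and let $p$ be a best approximation of $g$ on $J$. Divide $J$ into $2R$ equal parts. Each part contains a point at which $|p|\le m_g(h/(2R))+E_g(h)$. Taking every second part, we find $R$ such points with mutual distances at least $h/(2R)$. Lagrange interpolation bounds $p$ on $J$, and the first claim follows.

For the second claim it suffices to consider $x,y\in I$ with $0<|x-y|\le H$. Choose nested intervals $I\supseteq J_0\supseteq\dots\supseteq J_l$ containing $x$ and $y$ with $|J_k|=2^{-k}H$ and $|J_l|<2|x-y|$. Let $p_k$ be a best approximation of $g$ on $J_k$. Markov's inequality for polynomials, applied to $p_0$ and to the differences $p_k-p_{k-1}$, bounds $\sup_{J_l}|p_l'|$ by the right-hand side. Finally $|g(x)-g(y)|\le|p_l(x)-p_l(y)|+2E_g(|J_l|)$.
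\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $g\in\{a,b\}$, let $w_*$ be either $1$ or the function $w$, and let $J\subseteq I$ be an interval with $|J|\le h$. A best approximation $p$ of $g$ on $J$ is bounded and has at most $R$ monotone pieces. Thus $w_*p$ has supremum and variation $\lesssim1$ on $J$, and \eqref{eq:marg} gives
\begin{equation}\label{eq:mumu}
 \Big|\int_Jw_*\,g\,(\mu-\tilde\mu)\Big|\lesssim\eps\sqrt h+hE_g(h).
\end{equation}
By \eqref{eq:ident},
\begin{equation}\label{eq:two}
 (S-\tilde S)'=(b-\tilde b)\tilde\mu+b(\mu-\tilde\mu),\qquad2(S-\tilde S)=(a-\tilde a)\tilde\mu+a(\mu-\tilde\mu).
\end{equation}
In each case below we bound $m_{b-\tilde b}$ or $m_{a-\tilde a}$. The assertion then follows from the first part of Lemma~\ref{lem:poly}.

\emph{Proof of \eqref{eq:st1}.} Apply (M2) to $S-\tilde S$ and use Lemma~\ref{lem:S}, the first identity in \eqref{eq:two} and \eqref{eq:mumu}. This gives $|\int_{J'}(b-\tilde b)\tilde\mu|\lesssim\eps h^{-3/2}+hE_b(h)$. By (M1), $m_{b-\tilde b}(h)\lesssim\eps h^{-5/2}+E_b(h)$.

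\emph{Proof of \eqref{eq:st2}.} Multiply the second identity in \eqref{eq:two} by $w$ and integrate over the interval $J'$ from Lemma~\ref{lem:S}. By \eqref{eq:mumu} and (M1), $m_{a-\tilde a}(h)\lesssim\eps h^{-3/2}+E_a(h)$.

\emph{Proof of \eqref{eq:st3}.} We may assume $\Omega_a(H)<\infty$. By Lemma~\ref{lem:poly}, $a$ and $\tilde a$ are then Lipschitz on $I$. The same lemma and \eqref{eq:st2} give
\[
 \Lip\Big(\log\frac a{\tilde a}\Big)+\|a-\tilde a\|\lesssim\Lip(a-\tilde a)+\big(1+\Lip(a)\big)\|a-\tilde a\|\lesssim\frac{\|a-\tilde a\|}H+\Omega_a(H)\lesssim Z,
\]
where $Z:=\Omega_a(H)+\eps H^{-5/2}$. The densities $\mu$ and $\tilde\mu$ are now continuous on $I$, and \eqref{eq:marg} shows $m_{\log(\mu/\tilde\mu)}(h)\lesssim\eps h^{-1/2}$. Furthermore
\[
 \Big(\log\frac\mu{\tilde\mu}\Big)'=\frac{2b}a-\frac{2\tilde b}{\tilde a}-\Big(\log\frac a{\tilde a}\Big)'=\frac{2(b-\tilde b)}{\tilde a}+\mathcal O(Z).
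\]
By (M2) and (M1), $m_{b-\tilde b}(h)\lesssim\eps h^{-3/2}+Z$.

\emph{Proof of \eqref{eq:st4}.} By \eqref{eq:two} and \eqref{eq:mumu}, the oscillation of $S-\tilde S$ on intervals of length $H$ is $\lesssim H\|b-\tilde b\|+\eps\sqrt H+HE_b(H)$. With Lemma~\ref{lem:S} and \eqref{eq:st1} this yields
\[
 \|S-\tilde S\|\lesssim H\omega_b(H)+\eps H^{-3/2}.
\]
Integrating the second identity in \eqref{eq:two} over intervals of length $h$ and using \eqref{eq:mumu}, we get $m_{a-\tilde a}(h)\lesssim\|S-\tilde S\|+\eps h^{-1/2}+E_a(h)$.
\end{proof}

\section{Remaining proofs}

\subsection{Proof of Proposition~\ref{prop:conc}}\label{sec:proofconc}

We use the Bernstein inequality of \citet[Thm.~1]{JSF} in the following form. Let $(Z_k)$ be a stationary Markov chain whose transition operator has norm at most $\lambda<1$ on the centred square-integrable functions. If $g$ is centred with $|g|\le1$ and variance $v$, then
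\[
 \PP\Big(\Big|\sum_{k=1}^mg(Z_k)\Big|>x\Big)\le2\exp\Big(-\frac{c_\lambda x^2}{mv+x}\Big),\qquad x>0,
\]
where $c_\lambda>0$ depends only on $\lambda$.

Let $X$ be stationary. The chains $(X_{2k},X_{2k+1})_k$ and $(X_{2k+1},X_{2k+2})_k$ satisfy the hypothesis with $\lambda=1-1/\Lambda$. Indeed, their transition operators are compositions of a conditional expectation with one step of $X$. Hence for each $p>0$ there is $C$ such that, for every Borel set $B\subseteq\R^2$,
\begin{equation}\label{eq:rect}
 |(\Pi_n-\Pi_\tht)(B)|\le C\big(\eps_n\sqrt{\Pi_\tht(B)}+\eps_n^2\big)
\end{equation}
with probability at least $1-n^{-p}$. We apply this to the at most $(n+1)^4$ rectangles whose corners have the coordinates $F^{-1}(k/n)$, $0\le k\le n$. Any rectangle lies between two of these whose $\Pi_\tht$-measures differ by at most $4/n$. So \eqref{eq:rect} holds with a larger $C$ for all rectangles simultaneously, outside an event of probability $(n+1)^4n^{-p}$. Since $\Pi_\tht(J\times\R)\lesssim|J|$ for $J\subseteq I$, the claim follows.

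Now let $X_0$ be a point of $D$. The first pair contributes at most $1/n$ to $\Pi_n(B)$. By \eqref{eq:smooth} the law of $X_1$ has a density of norm $\lesssim1$ in $L^2(\mu)$. By the Cauchy--Schwarz inequality, the probability of an event determined by $(X_k)_{k\ge1}$ is thus at most a multiple of the square root of its stationary probability. It suffices to enlarge $p$.\qed

\subsection{A family of alternatives}\label{sec:family}

Constants may now also depend on the regularities. For $\kappa_1,\kappa_2\ge0$ let
\[
 b_0(x):=\kappa_1(x-\tfrac12)_+^s,\qquad a_0(x):=1+\kappa_2(x-\tfrac12)_+^r,\qquad x\in I,
\]
with $\kappa_2=0$ if $r=\infty$. Extend these functions continuously to $\R$ such that $a_0\ge1$, and such that $a_0(x)=1$ and $b_0(x)=-x^3$ for large $|x|$. Then $\mu_0=2S_0$ is constant on $[0,\frac12]$.

Fix a smooth function $g$ with compact support in $(0,1)$, $\int g=0$ and $\sup|g|=1$. For $J=[x_J,x_J+h]\subseteq[0,\frac14]$ put $g_J:=g((\cdot-x_J)/h)$. For $|\xi|\le\frac12$ and $|\zeta|\le h$ we define the parameter $\tht(J,\xi,\zeta)$ by
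\[
 \mu=\mu_0(1+\xi g_J),\qquad S=S_0(1+\zeta g_J).
\]
By \eqref{eq:ident} it coincides with $\tht_0=(a_0,b_0)$ outside $J$, while on $J$
\begin{equation}\label{eq:alt}
 a=\frac{1+\zeta g_J}{1+\xi g_J},\qquad b=\frac{\zeta g_J'}{2(1+\xi g_J)} .
\end{equation}
We keep the notation of Section~\ref{sec:dual} and write $q_t$ for the symmetric kernel of $P_t$ on $(0,1)^2$, with $q:=q_1$.

\begin{lemma}\label{lem:KL}
Uniformly over this family we have $q\gtrsim1$, and the family is contained in $\Theta$ for large $\Lambda$. For $\tht=\tht(J,\xi,\zeta)$ and $\tilde\tht=\tht(J,\tilde\xi,\tilde\zeta)$, the stationary laws of $(X_0,\dots,X_n)$ satisfy
\[
 \KL(\PP_\tht\,|\,\PP_{\tilde\tht})\lesssim n\big((\xi-\tilde\xi)^2h+(\zeta-\tilde\zeta)^2h^3\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The lower bound for $q$.} The coefficients are locally bounded and elliptic, uniformly over the family. It\^o's formula and Jensen's inequality give $\frac{\d}{\d t}\E X_t^2\le C-(\E X_t^2)^2$. So $\E X_{1/3}^2$ is bounded uniformly in the starting point. Hence there is $M$ such that $X_{1/3}\in[-M,M]$ with probability at least $\frac12$ from every starting point. By (A), $q_{1/3}\gtrsim1$ on the square of $F([-M,M])$. The Chapman--Kolmogorov equation with three steps and the symmetry of $q_{1/3}$ give $q\gtrsim1$. This minorisation implies Assumption~\ref{ass:model}(iii) for large $\Lambda$. The other conditions are clear.

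\emph{Step 2: The distance of the kernels.} As in \cite{GHR}, we compare the inverses of the generators in the Hilbert--Schmidt norm. Let $G:=(\partial^*\partial)^{-1}$ on the centred functions in $L^2$. For centred $f_1,f_2$ put $\Gamma_i(y):=\int_0^yf_i$. Then $\partial Gf_i=-\Gamma_i$, and thus $\langle f_1,Gf_2\rangle=\int\Gamma_1\Gamma_2\,\d\nu$.

Outside $J$ we have $F=\tilde F$, and on $J$ we have $|F-\tilde F|\lesssim|\xi-\tilde\xi|h$. The measure $\nu-\tilde\nu$ is concentrated on $F(J)=\tilde F(J)$. With its distribution function $\Sigma$, integration by parts gives
\[
 \langle f_1,(G-\tilde G)f_2\rangle=-\iint\Sigma(\max(y,z))f_1(y)f_2(z)\,\d y\,\d z .
\]
Recall that $\nu$ is the image of $\d x/S$ under $F$. On $F(J)$ we therefore have $|\Sigma|\lesssim(|\zeta-\tilde\zeta|+|\xi-\tilde\xi|)h$. To the left of $F(J)$ the function $\Sigma$ vanishes. To the right it equals $\int_J(1/S-1/\tilde S)$, which is $\mathcal O(|\zeta-\tilde\zeta|h^2)$ because $\int g_J=0$ and $|\zeta|,|\tilde\zeta|\le h$. Hence
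\[
 \|G-\tilde G\|_{HS}^2\le2\int_0^1\Sigma^2\lesssim\big((\zeta-\tilde\zeta)^2+(\xi-\tilde\xi)^2\big)h^3 .
\]
On centred functions $P=\varphi(G)$ with the Lipschitz function $\varphi(x)=e^{-1/x}$, $x\ge0$. For bounded self-adjoint operators one has $\|\varphi(G)-\varphi(\tilde G)\|_{HS}\le\Lip(\varphi)\|G-\tilde G\|_{HS}$, see \citet{Ki}. So $\iint(q-\tilde q)^2$ obeys the same bound.

\emph{Step 3: The divergence.} The density of $\Pi_\tht$ is $\pi(x,y)=q(F(x),F(y))\mu(x)\mu(y)$. We have $\tilde q\gtrsim1$ and $\mu\sim\tilde\mu\sim\mu_0$ on $\R$. By the chain rule for the divergence and its bound by the $\chi^2$-distance,
\[
 \KL(\PP_\tht\,|\,\PP_{\tilde\tht})\le n\KL(\Pi_\tht\,|\,\Pi_{\tilde\tht})\lesssim n\iint\frac{(\pi-\tilde\pi)^2(x,y)}{\mu_0(x)\mu_0(y)}\,\d x\,\d y .
\]
We pass from $\pi$ to $\tilde\pi$ by replacing first $q$, then $F$ and then $\mu$. The first replacement contributes $\iint(q-\tilde q)^2$. By \eqref{eq:smooth}, the map $y\mapsto\tilde q(y,\cdot)\in L^2$ is bounded and Lipschitz on $F(J)$. Since $\tilde q$ is symmetric, the second replacement contributes $\int_J(F-\tilde F)^2\lesssim(\xi-\tilde\xi)^2h^3$. The third contributes $\int_J(\mu-\tilde\mu)^2\lesssim(\xi-\tilde\xi)^2h$.
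\end{proof}

\subsection{Proofs of Theorem~\ref{thm:lower} and Proposition~\ref{prop:nec}}\label{sec:prooflower}

By scaling, the function $f(x)=(x-\frac12)_+^s$ satisfies $H^{-s}E_f(H)\to e_s$ as $H\to0$. Here $e_s\in(0,\infty)$ is the supremum, over all intervals of length one, of the error in approximating $x_+^s$ by polynomials of degree less than $R$. Unless stated otherwise we choose $\kappa_1e_s=(d_1+d_2)/2$, and $\kappa_2e_r=(d_1+d_2)/2$ if $r<\infty$.

For a small $c>0$ we use three types of alternatives; the last two are needed only for $r<\infty$. The orders in the table follow from \eqref{eq:alt} and from Lemma~\ref{lem:KL} with $\tilde\tht=\tht_0$.
\[
\begin{array}{c|cc|ccc}
 \text{type}&\xi&\zeta&\|b-b_0\|&\|a-a_0\|&\text{bound for }\KL(\PP_\tht\,|\,\PP_{\tht_0})\\\hline
 1&ch^{s+1}&ch^{s+1}&ch^s&0&c^2nh^{2s+3}\\
 2&0&ch^\tau&ch^{\tau-1}&ch^\tau&c^2nh^{2\tau+3}\\
 3&ch^r&0&0&ch^r&c^2nh^{2r+1}
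\end{array}
\]
A perturbation of height $\delta$ in \eqref{eq:alt} has an $R$-th derivative of order at most $\delta h^{-R}$. Its approximation error at scale $H$ is therefore $\lesssim\delta\min(1,(H/h)^R)$. For all three types this gives
\[
 E_{b-b_0}(H)\lesssim cH^s,\qquad E_{a-a_0}(H)\lesssim cH^r .
\]
So all alternatives lie in $\mathcal S(s,r)$ if $c$ is small and $n$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a type and choose $h$ such that the last entry in its row equals $c^2\log n$. Take $M=\lfloor1/(4h)\rfloor$ intervals $J$ with disjoint interiors, and let $\tht_1,\dots,\tht_M$ be the corresponding alternatives. Then $\log M\gtrsim\log n$. By Fano's inequality, any disjoint events $B_1,\dots,B_M$ satisfy
\[
 \min_k\PP_{\tht_k}(B_k)\le\frac{\max_k\KL(\PP_{\tht_k}|\PP_{\tht_0})+\log2}{\log M}\le\delta
\]
for small $c$ and large $n$. Let $B_k$ be the event that the estimator is closer to the $k$-th alternative than half the separation given in the table. For the drift, types 1 and 2 give the exponents $s/(2s+3)$ and $(\tau-1)/(2\tau+3)$. For the volatility, types 2 and 3 give $\tau/(2\tau+3)$ and $r/(2r+1)$. These are the exponents in \eqref{eq:gamma}.
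\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
(i) Take $\kappa_2=0$ and one alternative $\tht_1$ of type 2 with $h=n^{-1/(2\tau+3)}$. The band has coverage $1-\alpha$ at both $\tht_0$ and $\tht_1$. The divergence is $\lesssim c^2$. By Pinsker's inequality the total variation distance is at most $\delta$ for small $c$. With $\PP_{\tht_0}$-probability at least $1-2\alpha-\delta$ the band thus contains both $b_0$ and $b_1$, which differ by a multiple of $h^{\tau-1}$.

(ii) Take $\kappa_1=\kappa_2=0$, $h=n^{-1/(2s+5)}$ and $\xi=ch^{s+1}$. The parameter $\tht(J,\xi,\xi)$ has $a=1$ on $I$ and belongs to $\mathcal H(s,r')$ for small $c$. The parameter $\tht(J,\xi,0)$ has $b=0$ on $I$, and it belongs to $\mathcal H(s',r)$ because $r\le s+1$. The two have the same invariant density. By Lemma~\ref{lem:KL} their divergence is $\lesssim c^2nh^{2s+5}=c^2$, so their total variation distance is at most $\frac12$ for small $c$. Their drifts differ by a multiple of $h^s$. Hence, under one of the two laws, any estimator errs by half this amount with probability at least $\frac14$.
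\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Aeckerle-Willems and Strauch(2018)]{AS}
C.~Aeckerle-Willems and C.~Strauch. Sup-norm adaptive simultaneous drift estimation for ergodic diffusions. arXiv:1808.10660, 2018.

\bibitem[Armstrong(2021)]{Arm}
T.~B. Armstrong. Adaptation bounds for confidence bands under self-similarity. \emph{Bernoulli} 27, 2021.

\bibitem[Aronson(1968)]{Ar}
D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22, 1968.

\bibitem[Bull(2012)]{Bull}
A.~D. Bull. Honest adaptive confidence bands and self-similar functions. \emph{Electron. J. Stat.} 6, 2012.

\bibitem[Chernozhukov et~al.(2014)]{CCK}
V.~Chernozhukov, D.~Chetverikov and K.~Kato. Anti-concentration and honest, adaptive confidence bands. \emph{Ann. Statist.} 42, 2014.

\bibitem[Choi and Ciolek(2025)]{CC}
K.~Choi and G.~Ciolek. Wild regenerative block bootstrap for Harris recurrent Markov chains. arXiv:2510.17648, 2025.

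\bibitem[Chorowski(2018)]{Ch}
J.~Chorowski. Nonparametric volatility estimation in scalar diffusions: Optimality across observation frequencies. \emph{Bernoulli} 24, 2018.

\bibitem[Chorowski and Trabs(2016)]{CT}
J.~Chorowski and M.~Trabs. Spectral estimation for diffusions with random sampling times. \emph{Stochastic Process. Appl.} 126, 2016.

\bibitem[Davies et~al.(2009)]{DKM}
P.~L. Davies, A.~Kovac and M.~Meise. Nonparametric regression, confidence regions and regularization. \emph{Ann. Statist.} 37, 2009.

\bibitem[D\"umbgen(2003)]{Du}
L.~D\"umbgen. Optimal confidence bands for shape-restricted curves. \emph{Bernoulli} 9, 2003.

\bibitem[Fabes and Stroock(1986)]{FS}
E.~B. Fabes and D.~W. Stroock. A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash. \emph{Arch. Rational Mech. Anal.} 96, 1986.

\bibitem[Fukushima et~al.(2011)]{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. 2nd ed., de Gruyter, 2011.

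\bibitem[Gin\'e and Nickl(2010)]{GN}
E.~Gin\'e and R.~Nickl. Confidence bands in density estimation. \emph{Ann. Statist.} 38, 2010.

\bibitem[Gobet et~al.(2004)]{GHR}
E.~Gobet, M.~Hoffmann and M.~Rei\ss. Nonparametric estimation of scalar diffusions based on low frequency data. \emph{Ann. Statist.} 32, 2004.

\bibitem[Hansen and Scheinkman(1995)]{HS}
L.~P. Hansen and J.~A. Scheinkman. Back to the future: Generating moment implications for continuous-time Markov processes. \emph{Econometrica} 63, 1995.

\bibitem[Hansen et~al.(1998)]{HST}
L.~P. Hansen, J.~A. Scheinkman and N.~Touzi. Spectral methods for identifying scalar diffusions. \emph{J. Econometrics} 86, 1998.

\bibitem[Hoffmann and Nickl(2011)]{HN}
M.~Hoffmann and R.~Nickl. On adaptive inference and confidence bands. \emph{Ann. Statist.} 39, 2011.

\bibitem[Jiang et~al.(2018)]{JSF}
B.~Jiang, Q.~Sun and J.~Fan. Bernstein's inequalities for general Markov chains. arXiv:1805.10721.

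\bibitem[Karatzas and Shreve(1991)]{KS}
I.~Karatzas and S.~E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. 2nd ed., Springer, 1991.

\bibitem[Kittaneh(1985)]{Ki}
F.~Kittaneh. On Lipschitz functions of normal operators. \emph{Proc. Amer. Math. Soc.} 94, 1985.

\bibitem[Low(1997)]{Low}
M.~G. Low. On nonparametric confidence intervals. \emph{Ann. Statist.} 25, 1997.

\bibitem[Nickl(2024)]{Ni}
R.~Nickl. Consistent inference for diffusions from low frequency measurements. \emph{Ann. Statist.} 52, 2024.

\bibitem[Nickl and S\"ohl(2017)]{NS}
R.~Nickl and J.~S\"ohl. Nonparametric Bayesian posterior contraction rates for discretely observed scalar diffusions. \emph{Ann. Statist.} 45, 2017.

\bibitem[Rousseau and Szab\'o(2020)]{RS}
J.~Rousseau and B.~Szab\'o. Asymptotic frequentist coverage properties of Bayesian credible sets for sieve priors. \emph{Ann. Statist.} 48, 2020.

\bibitem[Siegmund(1976)]{Si}
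D.~Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4, 1976.

\bibitem[S\"ohl and Trabs(2016)]{ST}
J.~S\"ohl and M.~Trabs. Adaptive confidence bands for Markov chains and diffusions: Estimating the invariant measure and the drift. \emph{ESAIM Probab. Stat.} 20, 2016. arXiv:1412.7103.

\bibitem[Szab\'o et~al.(2015)]{SVZ}
B.~Szab\'o, A.~W. van der Vaart and J.~H. van Zanten. Frequentist coverage of adaptive nonparametric Bayesian credible sets. \emph{Ann. Statist.} 43, 2015.

\end{thebibliography}

\end{document}
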